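\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title[Global regularity and indirect diffusion]{Global regularity and indirect diffusion for reversible reactions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a reversible mass action reaction among species some of which do not diffuse. For the quadratic four-species reaction with one immobile species, Einav, Morgan and Tang proved global existence and exponential convergence to equilibrium if the dimension is at most two, or if two diffusion coefficients are close. We remove these restrictions and find the optimal rate. We also obtain global classical solutions and exponential convergence, in every dimension, for large classes of reactions of arbitrary order. When all species diffuse, these include every reaction whose two sides are disjoint and have different orders. Finally, we show that in dimensions two and higher the indirect diffusion inequality cannot hold with a constant that depends only on the conserved masses.
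\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Reversible reactions with diffusion}
A reversible reaction in a closed vessel conserves mass and dissipates entropy, so one expects the concentrations to stay bounded and to relax to equilibrium. This is hard to prove when the species diffuse at different speeds, because no maximum principle is available. It is harder still when some species do not move at all.

Split $\{1,\dots,n\}$ into two non-empty sets $I$ and $J$, with $n\in J$, and consider the reaction
\[
\sum_{i\in I}\alpha_i\,\mathcal U_i\ \leftrightarrows\ \sum_{j\in J}\alpha_j\,\mathcal U_j
\]
with coefficients $\alpha_i\in[1,\infty)$ and rate constants $k_f,k_b>0$. The \emph{orders} of its two sides are
\[
a=\sum_{i\in I}\alpha_i,\qquad b=\sum_{j\in J}\alpha_j .
\]
Put $\nu_i=-\alpha_i$ for $i\in I$, $\nu_j=\alpha_j$ for $j\in J$, and
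\[
F(\bm u)=k_f\prod_{i\in I}u_i^{\alpha_i},\qquad B(\bm u)=k_b\prod_{j\in J}u_j^{\alpha_j},\qquad R=F-B.
\]
With diffusion coefficients $d_i\ge0$, the concentrations obey
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=\nu_iR(\bm u), & x\in\Omega,\ t>0,\\
\partial_{\mathbf n}u_i=0\quad\text{if }d_i>0, & x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega.
\end{cases}
\end{equation}
A species with $d_i=0$ feels diffusion only through its reaction with the others. This is known as the \emph{indirect diffusion effect}.

\subsection{The setting}
Our guiding example is $\mathcal U_1+\mathcal U_2\leftrightarrows\mathcal U_3+\mathcal U_4$ with $\mathcal U_4$ immobile:
\begin{equation}\label{eq:four}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=u_3u_4-u_1u_2,\qquad i=1,2,\\
\partial_tu_3-d_3\Delta u_3=u_1u_2-u_3u_4,\\
\partial_tu_4=u_1u_2-u_3u_4.
\end{cases}
\end{equation}
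This system conserves the masses $M_{ij}=\int_\Omega(u_i+u_j)\,dx$ for $i\in\{1,2\}$ and $j\in\{3,4\}$.

The following assumptions are in force throughout. The set $\Omega\subset\R^N$, $N\ge1$, is a bounded connected domain with boundary of class $C^{2+\epsilon}$. The initial data are non-negative and H\"older continuous on $\ov\Omega$. Every species in $I$ diffuses, and we write
\[
J_+=\{j\in J: d_j>0\},\qquad J_0=\{j\in J:d_j=0\}.
\]
Denoting by $\ov f$ the average of $f$ over $\Omega$, we also assume that
\begin{equation}\label{eq:m0}
m_0:=\min_{i\in I}\frac{\ov{u_{i,0}}}{\alpha_i}+\min\Big\{\min_{j\in J_+}\frac{\ov{u_{j,0}}}{\alpha_j},\ \ov{\min_{j\in J_0}\frac{u_{j,0}}{\alpha_j}}\Big\}>0,
\end{equation}
where an empty minimum is $+\infty$. For \eqref{eq:four} this says that all $M_{ij}$ are positive. If $m_0=0$, then $F=B=0$ at all times and the equations decouple.

An \emph{equilibrium} is a continuous map $\bm u_*:\ov\Omega\to(0,\infty)^n$ whose diffusing components are constant and which satisfies $F(\bm u_*)=B(\bm u_*)$. By Lemma \ref{lem:eq} below, there is exactly one equilibrium $\bm u_\infty$ such that
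\begin{equation}\label{eq:compatible}
u_{i,\infty}=\ov{u_{i,0}}+\nu_i\ov\zeta\quad\text{if }d_i>0,\qquad u_{j,\infty}=u_{j,0}+\nu_j\zeta\quad\text{if }d_j=0,
\end{equation}
for some $\zeta\in C(\ov\Omega)$. It is constant in space when $|J_0|\le1$. For \eqref{eq:four} it is the positive constant state with masses $M_{ij}$ and $u_{1,\infty}u_{2,\infty}=u_{3,\infty}u_{4,\infty}$.

\subsection{The state of the art}
When all four species diffuse, the quadratic system has global classical solutions in every dimension. This was shown in \cite{CGV19,Sou18,FMT20}, following work of Kanel \cite{Kan90}. For the degenerate system \eqref{eq:four}, existence was studied in \cite{DFPV07,CDF14,DF15}. The strongest result we know of is due to Einav, Morgan and Tang.

\begin{theorem}[\cite{EMT20}]\label{thm:EMT}
Let $d_1,d_2,d_3>0$. Suppose that $N\le2$, or that $|d_i-d_3|/(d_i+d_3)<\delta$ for $i=1$ or $i=2$, where $\delta$ is determined by a maximal regularity constant of $\Omega$. Then, for smooth compatible data, \eqref{eq:four} has a global classical solution, which tends to $\bm u_\infty$ exponentially fast in $L^\infty(\Omega)$.
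\end{theorem}

Their paper ends with three questions. The first is whether the condition on the $d_i$ can be dropped when $N\ge3$. The second is what happens for more general reactions with one or several immobile species. The third is whether the inequality expressing indirect diffusion holds with a constant that depends only on conserved quantities.

Das and Hutridurga \cite{Das24,DH24a,DH24b} have since treated degenerate reactions in which one side is a single molecule. With an immobile species on the opposite side, \cite{DH24b} gives stretched exponential convergence in $L^1(\Omega)$ for $N\le3$, and for larger $N$ under a closeness condition. Bouton, Desvillettes and Dietert give in \cite{BDD26} a short proof for the non-degenerate four-species system with $N\le3$, and announce work on a degenerate case.

For reactions of higher order, regularity is a problem even if all $d_i>0$. Renormalised solutions exist \cite{Fis15} and an entropy--entropy production inequality is available \cite{FT17}, but control of mass alone does not exclude blow-up \cite{PS23}. For $\alpha\,\mathcal U+\beta\,\mathcal V\leftrightarrows\gamma\,\mathcal W$, Laamri \cite{Laa11} proved global existence when $\alpha+\beta<\gamma$, and the range $2<\gamma\le\alpha+\beta$ is recorded as open in \cite{FL16}. Reactions with one side equal to $\mathcal U_1+\mathcal U_2$ and the other arbitrary are handled in \cite{BDD25} for $N\le4$. A global existence claim for general reversible reactions appears in the preprint \cite{Kou23}, which we have not verified and do not use. The more recent paper \cite{AKT26} describes the problem as open, and names $\mathrm{O_2+2N_2\leftrightarrows2N+2NO}$ as an unresolved example.

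\subsection{Main results and ideas of the proofs}
Call a function $f$ \emph{admissible} for $d\ge0$ on $[0,T]$ if $f$ is continuous on $\ov\Omega\times[0,T]$, $\partial_tf$ is continuous on $\ov\Omega\times(0,T]$, and, in case $d>0$, $f\in C^{2,1}(\ov\Omega\times(0,T])$ with $\partial_{\mathbf n}f=0$. A solution is \emph{classical} if each $u_i$ is admissible for $d_i$ on every interval $[0,T]$ on which it exists. Let $\mu_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$.

Our first theorem removes the restrictions from Theorem \ref{thm:EMT} and gives the best possible rate.

\begin{theorem}[Four species]\label{thm:four}
For every $N\ge1$ and all $d_1,d_2,d_3>0$, system \eqref{eq:four} has a unique global non-negative classical solution, and
\[
\sum_{i=1}^4\norm{u_i(t)-u_{i,\infty}}_{L^\infty(\Omega)}\le Ce^{-\lambda_*t}\qquad\text{for all }t\ge0.
\]
Here $\lambda_*$ is the unique root in $(0,\mu_1\min\{d_1,d_2,d_3\})$ of
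\begin{equation}\label{eq:secular}
\frac{u_{3,\infty}}{\lambda}=1+\frac{u_{2,\infty}}{\mu_1d_1-\lambda}+\frac{u_{1,\infty}}{\mu_1d_2-\lambda}+\frac{u_{4,\infty}}{\mu_1d_3-\lambda}.
\end{equation}
No larger rate is valid for all data with the given masses.
\end{theorem}

It is a special case of the following result.

\begin{theorem}[General reactions]\label{thm:main}
Let $N\ge1$, and assume one of the following:
\begin{itemize}
\item[(A)] $a\le2$, and at least one species in $J$ diffuses;
\item[(B)] $a<b$, and at most one species in $J$ diffuses;
\item[(C)] $a<b$, and every species in $J$ diffuses.
\end{itemize}
Then \eqref{eq:sys} has a unique global non-negative classical solution, and there are $C,\lambda>0$ such that
\begin{equation}\label{eq:exp}
\sum_{i=1}^n\norm{u_i(t)-u_{i,\infty}}_{L^\infty(\Omega)}\le Ce^{-\lambda t}\qquad\text{for all }t\ge0.
\end{equation}
If $|J_0|\le1$, put $\omega_i=\nu_i\sqrt{F(\bm u_\infty)/u_{i,\infty}}$ and $\mathsf A=\mu_1\operatorname{diag}(d_1,\dots,d_n)+\omega\omega^{\mathsf T}$. Then \eqref{eq:exp} holds with
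\[
\lambda=\lambda_*:=\min\{|\omega|^2,\lambda_{\min}(\mathsf A)\}>0,
\]
and no larger rate is valid for all data with the equilibrium $\bm u_\infty$.
\end{theorem}

\begin{remark}
No relation between the positive diffusion coefficients is required, and $b$ is unrestricted in {\normalfont(A)}. If all species diffuse, the two sides may be exchanged, so {\normalfont(C)} covers every reaction with $a\ne b$. This includes the example from \cite{AKT26}, and $\alpha\,\mathcal U+\beta\,\mathcal V\leftrightarrows\gamma\,\mathcal W$ whenever $\alpha+\beta\ne\gamma$. With full diffusion, only the case $a=b>2$ is left out.
\end{remark}

The third question concerns the entropy production. With $h(s|r)=s\log(s/r)-s+r$, the relative entropy and its production are
\[
H(\bm u|\bm u_\infty)=\sum_{i=1}^n\int_\Omega h(u_i|u_{i,\infty})\,dx,\qquad
D(\bm u)=\sum_{d_i>0}d_i\int_\Omega\frac{|\nabla u_i|^2}{u_i}\,dx+\int_\Omega\rho\,dx,
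\]
where $\rho=(F-B)\log(F/B)\ge0$. For \eqref{eq:four}, the indirect diffusion inequality of \cite{EMT20} reads
\begin{equation}\label{eq:IDE}
D(\bm u)\ge c\,\big\|\sqrt{u_4}-\ov{\sqrt{u_4}}\big\|_{L^2(\Omega)}^2 .
\end{equation}
For $N=1$ it is proved there with a constant that depends on $\bm u$ only through the masses. This is possible in no other dimension.

\begin{theorem}\label{thm:counter}
Let $N\ge2$ and let $\bm u_\infty$ be an equilibrium of \eqref{eq:four}. There are smooth positive functions $\bm u^{k}$, $k\in\mathbb N$, with the same masses $M_{ij}$ as $\bm u_\infty$, such that
\[
D(\bm u^{k})\to0\qquad\text{and}\qquad\liminf_{k\to\infty}\Big\|\sqrt{u_4^{k}}-\ov{\sqrt{u_4^{k}}}\Big\|_{L^2(\Omega)}^2\ge\frac{|\Omega|\,u_{4,\infty}}2 .
\]
\end{theorem}

We now describe the proof of Theorem \ref{thm:main}. Let $M$ be the supremum of the diffusing concentrations up to time $T$. By duality, an $L^p$ bound on any one species passes to all the diffusing ones. For large $p$, the $L^p$ norm controls $M$ up to a small power of $(1+T)M$. It therefore suffices to bound a \emph{single} species by $M^\vartheta$ with $\vartheta<1$. Each case gains this power in its own way.

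In case (A) we apply the heat semigroup to a conserved density. In the two variables ``elapsed time'' and ``semigroup time'' this gives a one-dimensional conservation law, from which a Morrey-type bound follows, uniformly in time. In case (B) we remove the part of the reaction that takes place where the immobile species are small. That part is the time derivative of a small function, and what remains obeys a maximum principle.

In case (C) we use the entropy density relative to a large level $e^\ell$. Since $a\neq b$, changing the level creates the term $\ell(b-a)R$, and so the local entropy inequality bounds $R$ from above with a gain of $1/\ell$. The price is a factor $|\log u-\ell|$. A convexity argument in the exponent $p$ shows that, for well chosen $p$ and $\ell$, this factor costs only $\sqrt{\log M}$.

For the convergence we follow the two-step scheme of \cite{EMT20}: slow growth gives stretched exponential decay, which gives uniform bounds, which give exponential decay. The entropy inequality that this requires is proved by comparing the solution with an auxiliary equilibrium.

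\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec:entropy} contains the entropy inequality, the proof of Theorem \ref{thm:counter}, and convergence under a growth assumption. That assumption is verified in Section \ref{sec:bounds}. Theorems \ref{thm:four} and \ref{thm:main} are proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} lists what remains open.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item We write $\Omega_T=\Omega\times(0,T)$, $\cL_i=\partial_t-d_i\Delta$ and $K_0=\max_i\norm{u_{i,0}}_{L^\infty(\Omega)}$.
\item Positive constants $C,c$ depend only on $\Omega$, the reaction, the $d_i$, an upper bound for $K_0$, a positive lower bound for $m_0$, and any parameter shown as a subscript. They \emph{never} depend on time. This also applies to the constants in Theorems \ref{thm:four} and \ref{thm:main}.
\item $S(\tau)=e^{\tau\Delta}$ is the Neumann heat semigroup. It is positive, contracts every $L^p(\Omega)$, and satisfies
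\begin{equation}\label{eq:smoothing}
\norm{S(\tau)f}_{L^q(\Omega)}\le C\big(1+\tau^{-\frac N2(\frac1p-\frac1q)}\big)\norm{f}_{L^p(\Omega)},\qquad 1\le p\le q\le\infty.
\end{equation}
\end{itemize}

\section{The entropy method with immobile species}\label{sec:entropy}
Hypotheses (A)--(C) are not used in this section. We first describe the equilibrium, then relate the entropy to its production, and finally deduce a conditional convergence theorem.

\subsection{Conservation laws and the equilibrium}
The local theory is standard, see \cite{Rot84,Pie10}. A contraction argument in $C(\ov\Omega)^n$ gives a unique non-negative mild solution on a maximal interval $[0,\Tm)$, and this solution is unbounded if $\Tm<\infty$. There is $t_0\in(0,1]$, depending only on $K_0$ and the reaction, such that
\begin{equation}\label{eq:t0}
\Tm>2t_0\qquad\text{and}\qquad u_i\le K_0+1\ \text{ in }\Omega_{2t_0}.
\end{equation}
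The diffusing components are H\"older continuous. The others solve ordinary differential equations with H\"older coefficients and data, so they are H\"older continuous too. By Schauder theory the solution is classical.

All components are strictly positive on $\ov\Omega\times(0,\Tm)$. Indeed, on compact time intervals the loss term in the $i$th equation is at most a multiple of $u_i$. If the first summand in \eqref{eq:m0} is positive, the strong maximum principle gives $F>0$ for $t>0$, and then $u_j>0$ for $j\in J$. If the second summand is positive, then $B(\bm u(t))\not\equiv0$ for $t>0$. Hence $u_i>0$ for $i\in I$, and again $F>0$.

It is convenient to describe all immobile species by one function. Let $Z=J_0$ if $J_0\ne\emptyset$, and $Z=\{n\}$ otherwise. Let $G=\{1,\dots,n\}\setminus Z$, so that every species in $G$ diffuses. Put
\[
z=\min_{j\in Z}\frac{u_j}{\alpha_j},\qquad z_0=z(\cdot,0),\qquad\gamma=\sum_{j\in Z}\alpha_j\ge1 .
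\]
For $j\in Z$ we have $u_j=\alpha_j(z+c_j(x))$, where the $c_j$ are continuous, independent of time, and satisfy $\min_jc_j(x)=0$. If $J_0\neq\emptyset$, then $\partial_tz=R$. Define
\[
P(x,s)=\prod_{j\in Z}\big(\alpha_j(s+c_j(x))\big)^{\alpha_j},\qquad
\beta(\bm u)=k_b\prod_{j\in J\setminus Z}u_j^{\alpha_j},\qquad
\Lambda(\bm u)=\frac{k_f}{k_b}\prod_{i\in G}u_i^{-\nu_i}.
\]
The functions $\beta$ and $\Lambda$ involve only the components in $G$, and
\[
F=\beta(\bm u)\Lambda(\bm u),\qquad B=\beta(\bm u)P(x,z).
\]
Since some $c_j$ vanishes at each $x$, the quotient $P(x,s)/s$ is non-decreasing in $s$, and
\begin{equation}\label{eq:P1}
s^\gamma\le P(x,s)\le Cs(1+s)^{\gamma-1}.
\end{equation}
Thus $P(x,\cdot)$ is an increasing bijection of $[0,\infty)$, and for $s,r>0$
\begin{equation}\label{eq:P2}
|P(x,s)-P(x,r)|\ge r^{\gamma-1}|s-r|,\qquad\Big|\log\frac{P(x,s)}{P(x,r)}\Big|\ge\Big|\log\frac sr\Big|.
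\end{equation}

Integrating \eqref{eq:sys} shows that $\ov{u_i}-\nu_i\ov z$ is conserved for each $i\in G$. It follows that
\begin{equation}\label{eq:mass}
\max_{1\le i\le n}\ov{u_i}\le C,\qquad\min_{i\in I}\frac{\ov{u_i}}{\alpha_i}+\min\Big\{\ov z,\ \min_{j\in J\setminus Z}\frac{\ov{u_j}}{\alpha_j}\Big\}=m_0 .
\end{equation}

\begin{lemma}\label{lem:eq}
Exactly one equilibrium satisfies \eqref{eq:compatible}. Its components in $Z$ have the form $\alpha_j(z_\infty+c_j)$. Moreover $c\le z_\infty\le C$, and $c\le u_{i,\infty}\le C$ for all $i$.
\end{lemma}

\begin{proof}
For $i\in G$ put $y_i(\xi)=\ov{u_{i,0}}+\nu_i\xi$. The numbers $y_i(\xi)$ and $\ov{z_0}+\xi$ are all positive exactly when $\xi$ lies in a certain open interval of length $m_0$. For such $\xi$, define $z^\xi\in C(\ov\Omega)$ by $P(x,z^\xi(x))=\Lambda(\bm y(\xi))$. Through $\xi=\ov\zeta$, the equilibria satisfying \eqref{eq:compatible} correspond to the zeros of
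\[
\xi\mapsto\ov{z^\xi}-(\ov{z_0}+\xi).
\]
This function is continuous and strictly decreasing. At the right endpoint $\Lambda\to0$, so its limit is negative. At the left endpoint either $\Lambda\to\infty$, or $\Lambda$ has a positive limit and $\ov{z_0}+\xi\to0$. In both cases its limit is positive, so it has exactly one zero.

The equilibrium satisfies \eqref{eq:mass}. Choose $x_0$ with $z_\infty(x_0)=\ov{z_\infty}$. Then $\Lambda(\bm u_\infty)=P(x_0,\ov{z_\infty})\le C$, and $z_\infty\le C$ by \eqref{eq:P1}. One of the two summands in \eqref{eq:mass} is at least $m_0/2$, so the constant $F(\bm u_\infty)=B(\bm u_\infty(x_0))$ is at least $c$. All factors of $F$ and of $B=\beta P$ are bounded above, hence each of them is bounded below. By \eqref{eq:P1}, so is $z_\infty$.
\end{proof}

\subsection{The entropy inequality and its limitations}
Write $H(t)=H(\bm u(t)|\bm u_\infty)$ and $D(t)=D(\bm u(t))$. The diffusing components of $\bm u_\infty$ are constant, and $\sum_i\nu_i\log(u_i/u_{i,\infty})=\log(B/F)$. Therefore
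\begin{equation}\label{eq:dH}
H'(t)=-D(t),\qquad H(t)\le H(0)\le C.
\end{equation}

\begin{theorem}\label{thm:EED}
Let $\Phi(s)=1+s\log(e+s)$. For $0<t<\Tm$,
\[
H(t)\le C\Big(1+\max_{i\in G}\norm{u_i(t)}_{L^\infty(\Omega)}\Big)\norm{\Phi(z(t))}_{L^{N+1}(\Omega)}D(t).
\]
\end{theorem}

The proof uses an instance of the Pythagorean identity for relative entropy \cite{Csi75}. It allows us to replace $\bm u_\infty$ by an equilibrium that need not have the right masses.

\begin{lemma}\label{lem:pyth}
Every equilibrium $\bm u_*$ satisfies $H(\bm u(t)|\bm u_\infty)\le H(\bm u(t)|\bm u_*)$.
\end{lemma}

\begin{proof}
With $l_i=\log(u_{i,\infty}/u_{i,*})$ we have
\[
H(\bm u|\bm u_*)-H(\bm u|\bm u_\infty)-H(\bm u_\infty|\bm u_*)=\sum_{i=1}^n\int_\Omega(u_i-u_{i,\infty})\,l_i\,dx.
\]
For $i\in G$, the function $l_i$ is constant and $\ov{u_i}-u_{i,\infty}=\nu_i(\ov z-\ov{z_\infty})$. For $j\in Z$ we have $u_j-u_{j,\infty}=\nu_j(z-z_\infty)$. The right hand side thus equals $\int_\Omega(z-z_\infty)\sum_i\nu_il_i\,dx$. This vanishes, because $\sum_i\nu_il_i=0$ for two equilibria.
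\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EED}]
Fix $t$ and put $E=\sum_{i\in G}|u_i-\ov{u_i}|^2$. Since $H^1(\Omega)\subset L^{2(N+1)/N}(\Omega)$, the Poincar\'e--Sobolev inequality gives
\[
\norm{E}_{L^{(N+1)/N}(\Omega)}\le C\sum_{i\in G}\norm{\nabla u_i}_{L^2(\Omega)}^2\le C\max_{i\in G}\norm{u_i}_{L^\infty(\Omega)}D.
\]
By H\"older's inequality it is enough to prove
\begin{equation}\label{eq:Q}
H\le CQ,\qquad\text{where}\quad Q=\int_\Omega\big(\rho+\Phi(z)E\big)\,dx.
\end{equation}
Let $\eps_0\le\min\{1,m_0/4\}$ be a positive constant, small enough for Cases I and II below. At points where $E\le\eps_0^2$, the components in $G$ are bounded independently of $\eps_0$. Note also that $\rho\ge\frac{\log2}{2}\max\{F,B\}$ whenever one of $F,B$ is at most half of the other.

\medskip
\noindent\textbf{Case I: $\ov{u_j}\le\eps_0$ for some $j\in J\setminus Z$.} By \eqref{eq:mass}, $\ov{u_i}\ge3m_0/4$ for all $i\in I$. At points where $E\le\eps_0^2$ and $z\le2\ov z$ we have $F\ge c$ and $B\le C\eps_0$, with constants independent of $\eps_0$. For small $\eps_0$ this gives $\rho\ge c$ there. Hence $\rho+E\ge c$ on $\{z\le2\ov z\}$, a set of measure at least $|\Omega|/2$. So $Q\ge c$, and \eqref{eq:Q} follows from \eqref{eq:dH}.

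\medskip
\noindent\textbf{Case II: $\ov{u_i}\le\eps_0$ for some $i\in I$.} Now $\ov z\ge3m_0/4$, and $\ov{u_j}\ge3m_0/4$ for $j\in J\setminus Z$. At points where $E\le\eps_0^2$ and $z\ge m_0/2$ we have $B\ge cz$ and $F\le C\eps_0$. For small $\eps_0$ this gives $\rho\ge cz$ there. Consequently
\[
z\le\frac{m_0}2+C\rho+\eps_0^{-2}zE\qquad\text{everywhere in }\Omega.
\]
Integration yields $Q\ge c$, and again \eqref{eq:Q} follows.

\medskip
\noindent\textbf{Case III: $\ov{u_i}>\eps_0$ for all $i\in G$.} Define $z_*$ by $P(x,z_*(x))=\Lambda(\ov{\bm u})$, so that $c\le z_*\le C$. Setting $u_{i,*}=\ov{u_i}$ for $i\in G$ and $u_{j,*}=\alpha_j(z_*+c_j)$ for $j\in Z$ gives an equilibrium. We have $h(s|r)\le(s-r)^2/r$. Moreover, the formula $h(s|r)=\int_r^s\frac{s-y}{y}\,dy$ shows that $h(s+c_j|r+c_j)\le h(s|r)$. By Lemma \ref{lem:pyth},
\[
H\le\eps_0^{-1}\int_\Omega E\,dx+\gamma\int_\Omega h(z|z_*)\,dx.
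\]
It remains to check that $h(z|z_*)\le C(\rho+\Phi(z)E)$ at each point.

Where $E\ge\eps_0^2/4$ this follows from $h(z|z_*)\le C\Phi(z)$. At any other point $x$ we have $\eps_0/2\le u_i\le C$ for $i\in G$. Define $\tilde z$ by $P(x,\tilde z)=\Lambda(\bm u(x))$. By \eqref{eq:P1} and \eqref{eq:P2} we have $c\le\tilde z\le C$, $|\tilde z-z_*|^2\le CE$, and
\[
\rho=\beta(\bm u)\big(P(x,z)-P(x,\tilde z)\big)\log\frac{P(x,z)}{P(x,\tilde z)}\ge c\,(z-\tilde z)\log\frac z{\tilde z}.
\]
If $z\le3\max\{\tilde z,z_*\}$, then $\rho\ge c(z-\tilde z)^2$, and so $h(z|z_*)\le C(z-z_*)^2\le C(\rho+E)$. Otherwise $\log(z/\tilde z)\ge1$, and
\[
h(z|z_*)\le z\log(z/z_*)\le Cz\log(z/\tilde z)\le C\rho.\qedhere
\]
\end{proof}

Some dependence on higher norms in Theorem \ref{thm:EED} is unavoidable. The immobile species can store mass on a set of small capacity on which its reaction partner almost vanishes.

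\begin{proof}[Proof of Theorem \ref{thm:counter}]
Points have zero $H^1$-capacity when $N\ge2$. So there are $\phi_k\in C_c^\infty(\Omega)$ with $0\le\phi_k\le1$, each equal to $1$ on some ball, such that $|\operatorname{supp}\phi_k|\to0$ and $\norm{\nabla\phi_k}_{L^2(\Omega)}\to0$. By continuity we can choose $s_k\in(0,1)$ so that $w_k=1-s_k\phi_k$ satisfies $\ov{w_k^{-2}}=2$. Clearly $\ov{w_k^2}\to1$. The Cauchy--Schwarz inequality gives $\ov{w_k^{-1}}\to1$ and $2\ov{w_k^2}\ge1$.

Because of the last inequality, there is $\xi_k\in[0,\min\{u_{1,\infty},u_{2,\infty}\})$ for which $\bm y=\bm u_\infty+\xi_k(-1,-1,1,1)$ satisfies $y_3y_4=2\ov{w_k^2}\,y_1y_2$. Set
\[
\bm u^k=\Big(y_1,\ y_2,\ y_3\,w_k^2\big/\ov{w_k^2},\ \tfrac12y_4\,w_k^{-2}\Big).
\]
Its average is $\bm y$, so it has the required masses. Also $u_1^ku_2^k=u_3^ku_4^k$. Hence
\[
D(\bm u^k)=\frac{4d_3y_3}{\ov{w_k^2}}\norm{\nabla w_k}_{L^2(\Omega)}^2\to0,\qquad
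\Big\|\sqrt{u_4^{k}}-\ov{\sqrt{u_4^{k}}}\Big\|_{L^2(\Omega)}^2=\frac{|\Omega|y_4}2\Big(2-\big(\ov{w_k^{-1}}\big)^2\Big).
\]
Since $y_4\ge u_{4,\infty}$, the theorem follows.
\end{proof}

\subsection{Convergence under a growth condition}
For $0<T<\Tm$ define
\[
M=M(T)=1+\max_{d_i>0}\norm{u_i}_{L^\infty(\Omega_T)},\qquad W=(1+T)M.
\]
For $j\in J_0$ we have $\partial_tu_j\le CM^a$. As $a,b\ge1$, it follows that
\begin{equation}\label{eq:crude}
\max_{1\le i\le n}u_i\le C(1+T)M^a\qquad\text{and}\qquad|R|\le CW^{ab}\qquad\text{in }\Omega_T.
\end{equation}

\begin{theorem}\label{thm:conditional}
Suppose that $\Tm=\infty$ and that, for every $\eps>0$,
\begin{equation}\label{eq:growth}
M(T)\le C_\eps(1+T)^\eps\qquad\text{for all }T<\Tm.
\end{equation}
Then \eqref{eq:exp} holds for some $C,\lambda>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:crude} and \eqref{eq:growth}, $\norm{z(t)}_{L^\infty(\Omega)}\le C_\eps(1+t)^{1+\eps}$ for every $\eps>0$. Interpolating with $\ov z\le C$, we get
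\[
\norm{\Phi(z(t))}_{L^{N+1}(\Omega)}\le C_\eps(1+t)^{\frac N{N+1}+\eps}\qquad\text{for every }\eps>0.
\]
Theorem \ref{thm:EED} now gives $H\le C(1+t)^{1-r}D$ with $r=1/(2N+2)$. By \eqref{eq:dH},
\[
H(t)\le Ce^{-c(1+t)^r}.
\]
From $h(s|s')\ge(\sqrt s-\sqrt{s'})^2$, \eqref{eq:mass} and the Cauchy--Schwarz inequality we have $\norm{u_i-u_{i,\infty}}_{L^1(\Omega)}^2\le CH$. If $d_i>0$, $t\ge1$ and $0<\delta\le1$, Duhamel's formula on $[t-\delta,t]$ and \eqref{eq:smoothing} therefore give
\begin{equation}\label{eq:duhamel}
\norm{u_i(t)-u_{i,\infty}}_{L^\infty(\Omega)}\le C\delta^{-N/2}H(t-1)^{1/2}+C\delta\norm{R}_{L^\infty(\Omega_t)}.
\end{equation}
By \eqref{eq:crude}, $\norm R_{L^\infty(\Omega_t)}\le C(1+t)^{2ab}$. With $\delta=(1+t)^{-2ab-1}$, the right hand side of \eqref{eq:duhamel} is at most $C/(1+t)$. So there is $t_1\le C$ after which all diffusing components lie between two positive constants.

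If $J_0\ne\emptyset$, then $\partial_tz=\beta(\bm u)(\Lambda(\bm u)-P(x,z))$. For $t\ge t_1$ this is negative as soon as $z$ exceeds a fixed constant, by \eqref{eq:P1}. Hence all components are bounded uniformly in time.

Theorem \ref{thm:EED} now reads $H\le CD$, so $H$ decays exponentially. Use \eqref{eq:duhamel} again, with $\delta=e^{-ct}$ and $c$ small. This proves \eqref{eq:exp} for the diffusing components. If $J_0\ne\emptyset$, then $\Lambda(\bm u_\infty)=P(x,z_\infty)$ and \eqref{eq:P2} give, for each $x$ and almost every $t\ge t_1$,
\[
\partial_t|z-z_\infty|\le C|\Lambda(\bm u)-\Lambda(\bm u_\infty)|-c|z-z_\infty|.
\]
The first term on the right decays exponentially, uniformly in $x$. Gronwall's lemma completes the proof.
\end{proof}

\section{Global existence and growth of solutions}\label{sec:bounds}
This section is devoted to the following statement.

\begin{proposition}\label{prop:growth}
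Under each of the hypotheses {\normalfont(A)}, {\normalfont(B)} and {\normalfont(C)}, we have $\Tm=\infty$, and \eqref{eq:growth} holds for every $\eps>0$.
\end{proposition}

Subsection \ref{sec:aux} reduces the proposition to an estimate on one species. The three subsections after it prove that estimate in the three cases. Throughout, $T<\Tm$, and we use the \emph{normalised} norms
\[
\norm f_p=\Big(\frac1{T|\Omega|}\int_{\Omega_T}|f|^p\,dx\,dt\Big)^{1/p},
\]
which are non-decreasing in $p$. We write $\norm f_\infty$ for the norm in $L^\infty(\Omega_T)$.

\subsection{Auxiliary estimates}\label{sec:aux}
We recall the maximal regularity theorem of \cite{Lam87}. If $d>0$, $1<q<\infty$, and
\begin{equation}\label{eq:dual}
-\partial_t\psi-d\Delta\psi=\Theta\ \text{ in }\Omega_T,\qquad\partial_{\mathbf n}\psi=0,\qquad\psi(T)=0,
\end{equation}
then $\norm{\Delta\psi}_q\le C(q,d,\Omega)\norm\Theta_q$, with a constant independent of $T$. By the Riesz--Thorin theorem this constant is locally bounded in $q\in(1,\infty)$. The next lemma is the duality argument of \cite{HMP87,Pie10}, in the form that we need.

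\begin{lemma}\label{lem:dual}
Let $d_k>0$, let $f$ be admissible for $d_k$, and let $f_i$ be admissible for $d_i$, $i=1,\dots,n$. If $\cL_kf\le\sum_i\cL_if_i$ in $\Omega_T$, then for $2\le p<\infty$
\[
\norm{f^+}_p\le\Big\|f(0)-\sum_if_i(0)\Big\|_{L^\infty(\Omega)}+C_p\sum_i\norm{f_i}_p,
\]
where $C_p$ is locally bounded in $p$.
\end{lemma}

\begin{proof}
Let $0\le\Theta\in C_c^\infty(\Omega_T)$, and let $\psi$ solve \eqref{eq:dual} with $d=d_k$. Then $\psi\ge0$ and $\int_\Omega\psi(0)=\int_{\Omega_T}\Theta$. Multiply the differential inequality by $\psi$, integrate by parts over $\Omega\times(s,T)$, and let $s\to0$. This gives
\[
\int_{\Omega_T}f\Theta\le\int_\Omega\Big(f(0)-\sum_if_i(0)\Big)\psi(0)+\sum_i\int_{\Omega_T}f_i\big(\Theta+(d_k-d_i)\Delta\psi\big).
\]
Divide by $T|\Omega|$, use maximal regularity with $q=p/(p-1)$, and take the supremum over all such $\Theta$ with $\norm\Theta_q\le1$.
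\end{proof}

Since $\cL_iu_i=\cL_k(\nu_iu_k/\nu_k)$, a first consequence is
\begin{equation}\label{eq:transfer}
\norm{u_i}_p\le C_p(1+\norm{u_k}_p)\qquad\text{whenever }d_i>0,\text{ for every index }k.
\end{equation}
Here $d_k$ may vanish.

\begin{lemma}\label{lem:interp}
Let $d_i>0$, let $f$ be admissible for $d_i$, and suppose that $|\cL_if|\le A$ in $\Omega_T$, where $A\ge1$. Then for $2\le p<\infty$
\[
\norm f_\infty\le\norm{f(0)}_{L^\infty(\Omega)}+1+C_pT^{\frac1p}A^{\frac{N+2}{2p}}\norm f_p .
\]
\end{lemma}

\begin{proof}
Put $\delta=1/A$. For $t\le\delta$ we have $|f(t)|\le\norm{f(0)}_{L^\infty(\Omega)}+1$. For $t>\delta$ choose $s\in[\delta/2,\delta]$ with $\norm{f(t-s)}_{L^p(\Omega)}^p\le2\delta^{-1}T|\Omega|\norm f_p^p$. Duhamel's formula and \eqref{eq:smoothing} give $|f(t)|\le C\delta^{-N/(2p)}\norm{f(t-s)}_{L^p(\Omega)}+1$, which implies the claim.
\end{proof}

Set $\kappa=1+ab(N+2)/2$.

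\begin{lemma}\label{lem:reduction}
Suppose that there are an index $k$ and a number $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:goal}
\norm{u_k}_p\le C_pW^{\kappa/p}M^\vartheta\qquad\text{for all }p\in[2,\infty)\text{ and }T<\Tm.
\end{equation}
Then the conclusion of Proposition \ref{prop:growth} holds.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:interp} to each diffusing component, with $A=CW^{ab}$ from \eqref{eq:crude}. Together with \eqref{eq:transfer} and \eqref{eq:goal}, this gives
\[
M\le C_pW^{\kappa/p}(1+\norm{u_k}_p)\le C_p(1+T)^{2\kappa/p}M^{\vartheta+2\kappa/p}.
\]
Taking $p$ large proves \eqref{eq:growth}. If $\Tm$ were finite, \eqref{eq:crude} would then bound every component up to $\Tm$, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth} in case (A)}
We use the two-sided Gaussian bounds for the kernel $\Gamma$ of $S$, see \cite{Dav89,GS11,CK15}. There is $A=A(\Omega)\ge1$ such that, for $x,y\in\Omega$ and $0<\tau\le1$,
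\[
A^{-1}\tau^{-N/2}e^{-A|x-y|^2/\tau}\le\Gamma(\tau,x,y)\le A\tau^{-N/2}e^{-|x-y|^2/(A\tau)}.
\]
They imply, for $f\ge0$,
\begin{equation}\label{eq:harnack}
S(\tau)f\le A^2(\tau'/\tau)^{N/2}S(\tau')f\qquad\text{if }0<A^2\tau\le\tau'\le1.
\end{equation}

Fix $i\in I$ and $k\in J_+$, and set
\[
U=\frac{u_i}{\alpha_i}+\frac{u_k}{\alpha_k},\qquad V=\frac{d_iu_i}{\alpha_i}+\frac{d_ku_k}{\alpha_k}.
\]
With $d_-=\min\{d_i,d_k\}>0$ and $d_+=\max\{d_i,d_k\}$ we have
\[
\partial_tU=\Delta V,\qquad\partial_{\mathbf n}V=0,\qquad d_-U\le V\le d_+U.
\]
The next lemma plays the role of the H\"older estimates for potentials of the total mass in \cite{CGV19,FMT20,BDD25}. Its proof ends with the hole-filling device of Widman \cite{Wid71}.

\begin{lemma}\label{lem:morrey}
There is $\sigma\in(0,1)$, depending only on $\Omega$ and $d_\pm$, such that
\[
\norm{S(\tau)U(t)}_{L^\infty(\Omega)}\le C\tau^{\sigma-1}\qquad\text{for }0<\tau\le1,\quad t_0\le t<\Tm.
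\]
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and $t\ge t_0$. For $0\le s<t$ and $\tau\ge0$ define the continuous non-negative functions
\[
\mathsf U(s,\tau)=\big[S(\tau)U(t-s)\big](x),\qquad\mathsf V(s,\tau)=\big[S(\tau)V(t-s)\big](x).
\]
Since $V$ satisfies the Neumann condition, $S(\tau)\Delta V=\partial_\tau S(\tau)V$. Hence, for $\tau>0$,
\[
\partial_s\mathsf U+\partial_\tau\mathsf V=0,\qquad d_-\mathsf U\le\mathsf V\le d_+\mathsf U.
\]
For affine functions $0<\tau_1(s)<\tau_2(s)$ it follows that
\begin{equation}\label{eq:flux}
\frac d{ds}\int_{\tau_1(s)}^{\tau_2(s)}\mathsf U(s,\tau)\,d\tau=(\tau_2'\mathsf U-\mathsf V)\big|_{\tau=\tau_2(s)}-(\tau_1'\mathsf U-\mathsf V)\big|_{\tau=\tau_1(s)}.
\end{equation}
Put
\[
\mathcal E(r)=\int_0^r\mathsf U(0,\tau)\,d\tau,\qquad K=A^2(1+d_+),\qquad r_0=\frac{t_0}{K+1},
\]
and let $0<r\le r_0$. For $\tau_1=d_-s$ and $\tau_2=r+d_+s$, the right hand side of \eqref{eq:flux} is non-negative. For $\tau_1=r+d_+s$ and $\tau_2=(K+1)r$, it is non-positive. Integrating over $0<s<r$, and using $K\ge1+d_+$, we find
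\[
\mathcal E(r)\le\int_{d_-r}^{(1+d_+)r}\mathsf U(r,\tau)\,d\tau,\qquad
\int_{Kr}^{(K+1)r}\mathsf U(r,\tau')\,d\tau'\le\mathcal E((K+1)r)-\mathcal E(r).
\]
For $\tau$ and $\tau'$ in these two ranges we have $A^2\tau\le\tau'\le1$ and $\tau'/\tau\le(K+1)/d_-$. So \eqref{eq:harnack} bounds the first integral by a multiple of the second. Thus, for some $C_1=C_1(\Omega,d_\pm)\ge1$,
\begin{equation}\label{eq:hole}
\mathcal E(r)\le C_1\big(\mathcal E((K+1)r)-\mathcal E(r)\big),\qquad0<r\le r_0.
\end{equation}

For $r=r_0$ the right hand side is $C_1\int_{r_0}^{t_0}\mathsf U(0,\tau)\,d\tau$, which is bounded by \eqref{eq:smoothing} and \eqref{eq:mass}. Hence $\mathcal E(r_0)\le C$. Define $\sigma\in(0,1)$ by $(K+1)^{-\sigma}=C_1/(1+C_1)$. Then \eqref{eq:hole} says that $\mathcal E(r)\le(K+1)^{-\sigma}\mathcal E((K+1)r)$. As $\mathcal E$ is non-decreasing, iteration gives $\mathcal E(r)\le Cr^\sigma$ for $r\le r_0$.

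If $2A^2\tau\le r_0$, we average \eqref{eq:harnack} over $\tau'\in[A^2\tau,2A^2\tau]$ and obtain
\[
\mathsf U(0,\tau)\le C\tau^{-1}\mathcal E(2A^2\tau)\le C\tau^{\sigma-1}.
\]
For larger $\tau$ the claim follows directly from \eqref{eq:smoothing} and \eqref{eq:mass}.
\end{proof}

Since $a\le2$, we have $\cL_ku_k\le\alpha_kF\le CM^2$ in $\Omega_T$. No immobile species enters this bound. Let $2t_0\le t\le T$ and $0<\delta\le\delta_0:=\min\{t_0,1/d_k\}$. Duhamel's formula, the inequality $u_k\le\alpha_kU$ and Lemma \ref{lem:morrey} give
\[
u_k(t)\le S(d_k\delta)u_k(t-\delta)+C\delta M^2\le C\delta^{\sigma-1}+C\delta M^2.
\]
Choose $\delta=\delta_0M^{-2/(2-\sigma)}$, and use \eqref{eq:t0} for $t\le2t_0$. We obtain
\[
\norm{u_k}_\infty\le CM^\vartheta,\qquad\vartheta=\frac{2-2\sigma}{2-\sigma}<1.
\]
This implies \eqref{eq:goal}, and Lemma \ref{lem:reduction} applies.\qed

\subsection{Proof of Proposition \ref{prop:growth} in case (B)}
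We may assume that $J_0\ne\emptyset$, since otherwise we are in case (C). Then $\partial_tz=R$, and $u_j\ge z$ for $j\in J_0$. Put
\[
m=\max\{1,(k_f/k_b)^{1/b}\}\,M^{a/b},
\]
so that $1\le m\le CM$ and $F\le k_bm^b$ in $\Omega_T$. Consequently
\begin{equation}\label{eq:sign}
R\le0\qquad\text{at every point of $\Omega_T$ where }\min_{j\in J}u_j\ge m.
\end{equation}
If $J_+=\emptyset$, then \eqref{eq:sign} gives $z\le\max\{K_0,m\}$. So \eqref{eq:goal} holds for any $k\in J$, with $\vartheta=a/b$.

Suppose now that $J_+=\{k\}$. Take a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,m]$ and $\chi=0$ on $[2m,\infty)$. Its primitive $X(s)=\int_0^s\chi$ satisfies $0\le X\le2m$. Let $g$ be the classical solution of
\[
\cL_kg=\alpha_k\chi(z)R=\alpha_k\,\partial_tX(z),\qquad\partial_{\mathbf n}g=0,\qquad g(0)=0.
\]
Since $\partial_t=\cL_j$ for $j\in J_0$, Lemma \ref{lem:dual} applies to $\pm g$ and gives $\norm g_p\le C_pm$. Where $\chi(z)\ne0$, all concentrations are at most $CM$, so $|\cL_kg|\le CM^b$. By Lemma \ref{lem:interp},
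\[
\norm g_\infty\le C_pW^{\kappa/p}m.
\]
The function $y=u_k-g-(K_0+m+\norm g_\infty)$ is negative at $t=0$ and satisfies
\[
\cL_ky=\alpha_k(1-\chi(z))R.
\]
Where $y>0$ we have $u_k>m$. At such a point either $z\le m$ and $\chi(z)=1$, or $z>m$ and $R\le0$ by \eqref{eq:sign}. So $\cL_ky\le0$ on $\{y>0\}$, and testing with $y^+$ shows that $y\le0$. Therefore
\[
\norm{u_k}_\infty\le K_0+m+2\norm g_\infty\le C_pW^{\kappa/p}M^{a/b}.
\]
This implies \eqref{eq:goal} with $\vartheta=a/b$, and Lemma \ref{lem:reduction} applies.\qed

\subsection{Proof of Proposition \ref{prop:growth} in case (C)}
Multiplying $\bm u$ by a constant $r>0$ replaces $k_f$ and $k_b$ by $k_fr^{1-a}$ and $k_br^{1-b}$. As $a\neq b$, we may assume that $k_f=k_b$. Put
\[
v=e+\sum_{i=1}^nu_i,\qquad L=\log\norm v_\infty\ge1 .
\]
Duality was applied to the entropy density in \cite{DFPV07}, and the local entropy inequality is the basis of the regularity proofs for quadratic systems in \cite{Sou18,BDD26}. Here we leave the reference level of the entropy free.

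\begin{lemma}\label{lem:level}
For all $\ell\ge1$ and $2\le q<\infty$,
\[
\norm v_q\le C_q\Big(1+\frac1\ell\norm{v\,\big(2+|\log v-\ell|\big)}_q\Big).
\]
The constant $C_q$ is independent of $\ell$ and locally bounded in $q$.
\end{lemma}

\begin{proof}
Let $\eta(s)=s(\log s-1-\ell)$, with $\eta(0)=0$. Since $u_i>0$ for $t>0$, the function $\eta(u_i)$ is admissible for $d_i$, and
\[
\cL_i\eta(u_i)=(\log u_i-\ell)\nu_iR-d_i\frac{|\nabla u_i|^2}{u_i}.
\]
We have $R\sum_i\nu_i\log u_i=(F-B)\log(B/F)\le0$ and $\sum_i\nu_i=b-a>0$. Summing over $i$ gives
\[
\sum_i\cL_i\eta(u_i)\le-\ell(b-a)R .
\]
Fix $k\in J$. As $\cL_ku_k=\alpha_kR$, this can be written as
\[
\cL_ku_k\le\sum_{i=1}^n\cL_if_i,\qquad f_i=-\frac{\alpha_k}{\ell(b-a)}\,\eta(u_i).
\]
Since $\ell\ge1$, we have $|f_i(0)|\le C$. Since $u_i\le v$ and $u_i\log(v/u_i)\le v$, we also have
\[
|\eta(u_i)|\le u_i\Big(|\log v-\ell|+\log\frac v{u_i}+1\Big)\le v\big(2+|\log v-\ell|\big).
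\]
Lemma \ref{lem:dual} gives the asserted bound for $\norm{u_k}_q$. Every species diffuses, so \eqref{eq:transfer} extends it to $\norm v_q$.
\end{proof}

For a fixed $q$ the last term in Lemma \ref{lem:level} need not be small compared with $\norm v_q$, because $\log v$ may be widely spread under the measure $v^q\,dx\,dt$. The next lemma shows that this cannot happen for all $q$ in an interval.

\begin{lemma}\label{lem:conc}
Let $v$ be a measurable function on a probability space, with $1\le\log v\le L$. For every $p\ge2$ there are $q\in[p,p+1]$ and $\ell\ge\log\norm v_q$ such that
\[
\norm{v\,|\log v-\ell|}_q\le4q\sqrt L\,\norm v_q .
\]
\end{lemma}

\begin{proof}
The function $\varphi(q)=\log\int v^q$ is smooth and convex on $\R$, with $\varphi(0)=0$ and $1\le\varphi'\le L$. Put $s=L^{-1/2}$. Then
\[
\int_p^{p+1}\big(\varphi'(q+s)-\varphi'(q-s)\big)\,dq=\int_{p+1-s}^{p+1+s}\varphi'-\int_{p-s}^{p+s}\varphi'\le2sL.
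\]
So we can choose $q\in[p,p+1]$ with $\varphi'(q+s)-\varphi'(q-s)\le2sL$. Let $\ell=\varphi'(q)$. Convexity gives $\ell\ge\varphi(q)/q=\log\norm v_q$, and also
\[
\varphi(q\pm s)-\varphi(q)\mp s\ell\le s\big(\varphi'(q+s)-\varphi'(q-s)\big)\le2s^2L=2.
\]
In other words, $\int v^qe^{\pm s(\log v-\ell)}\le e^2\int v^q$. Adding these two inequalities,
\[
\int v^qe^{s|\log v-\ell|}\le2e^2\int v^q.
\]
The claim follows because $y^q\le q^qe^y$ for $y\ge0$, and $(2e^2)^{1/q}\le4$.
\end{proof}

Let $p\ge2$. Take $q$ and $\ell$ from Lemma \ref{lem:conc}, applied on $\Omega_T$ with the normalised measure, and write $X=\log\norm v_q$. Then $\ell\ge X\ge1$. The exponent $q$ depends on the solution and on $T$, but it lies in $[p,p+1]$, where the constant of Lemma \ref{lem:level} is bounded. Dividing the inequality of that lemma by $\norm v_q=e^X$, we obtain
\[
1\le C_p\Big(e^{-X}+\frac{2+4(p+1)\sqrt L}{X}\Big).
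\]
As $e^{-X}\le1/X$ and $L\ge1$, it follows that $X\le C_p\sqrt L\le L/2+C_p^2/2$. Hence
\[
\norm v_p\le\norm v_q\le C_pe^{L/2}\le C_pM^{1/2}.
\]
This implies \eqref{eq:goal} with $\vartheta=1/2$. Lemma \ref{lem:reduction} completes the proof of Proposition \ref{prop:growth}.\qed

\section{The optimal rate: Proof of the main theorems}\label{sec:proof}
Sections \ref{sec:entropy} and \ref{sec:bounds} together give exponential convergence at some rate. To find the best rate we linearise at the equilibrium, as is done for systems with full diffusion in \cite{CC17}. An additional step is needed to reach the same rate in $L^\infty(\Omega)$ for the immobile species.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:growth} and Theorem \ref{thm:conditional} give global existence, and \eqref{eq:exp} for some $\lambda>0$. From now on let $|J_0|\le1$, so that $\bm u_\infty$ is constant. No $\omega_i$ vanishes and at most one $d_i$ does, so $\mathsf A$ is positive definite and $\lambda_*>0$.

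Put $Y_i=(u_i-u_{i,\infty})/\sqrt{u_{i,\infty}}$. We have $\partial_{u_i}R(\bm u_\infty)=-\nu_iF(\bm u_\infty)/u_{i,\infty}$. The solution is bounded and $R$ is smooth near $\bm u_\infty$, so
\begin{equation}\label{eq:lin}
\cL_iY_i=-\omega_i\,(\omega\cdot Y)+g_i,\qquad|g_i|\le C|Y|^2.
\end{equation}

\medskip
\noindent\textbf{Step 1: decay in $L^2(\Omega)$.} By the conservation laws, $\ov Y$ is a multiple of $\omega$. Write $\widetilde Y=Y-\ov Y$. The Poincar\'e inequality gives
\[
\sum_{d_i>0}d_i\norm{\nabla Y_i}_{L^2(\Omega)}^2+\norm{\omega\cdot Y}_{L^2(\Omega)}^2\ge\int_\Omega\big(\widetilde Y\cdot\mathsf A\widetilde Y+|\omega|^2|\ov Y|^2\big)\,dx\ge\lambda_*\norm Y_{L^2(\Omega)}^2 .
\]
Testing \eqref{eq:lin} with $Y$ thus yields
\[
\frac12\frac d{dt}\norm Y_{L^2(\Omega)}^2\le\big(-\lambda_*+C\norm Y_{L^\infty(\Omega)}\big)\norm Y_{L^2(\Omega)}^2 .
\]
We already know that $\int_0^\infty\norm{Y(t)}_{L^\infty(\Omega)}dt\le C$. Therefore
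\begin{equation}\label{eq:L2}
\norm{Y(t)}_{L^2(\Omega)}\le Ce^{-\lambda_*t}\norm{Y(0)}_{L^2(\Omega)}.
\end{equation}

\medskip
\noindent\textbf{Step 2: decay in $L^\infty(\Omega)$.} Suppose that $\norm{Y(t)}_{L^p(\Omega)}\le Ce^{-\lambda_*t}$, and let $q\in(p,\infty]$ satisfy $1/p-1/q\le1/N$. The right hand side of \eqref{eq:lin} is bounded by $C|Y|$, and $S(\tau)$ maps $L^p(\Omega)$ to $L^q(\Omega)$ with norm at most $C(1+\tau^{-1/2})$. Duhamel's formula on $[t-1,t]$ gives $\norm{Y_i(t)}_{L^q(\Omega)}\le Ce^{-\lambda_*t}$ whenever $d_i>0$.

Now let $J_0=\{j\}$, and let $e_j$ be the $j$th coordinate vector. Then $e_j\cdot\mathsf Ae_j=\omega_j^2$, while $\mathsf Ae_j=\omega_j\omega$ is not parallel to $e_j$. So $e_j$ does not minimise the Rayleigh quotient, and $\lambda_*<\omega_j^2$. Put $\lambda'=(\lambda_*+\omega_j^2)/2$. Since $Y\to0$ uniformly, \eqref{eq:lin} gives for large $t$
\[
\partial_t|Y_j|\le-\lambda'|Y_j|+C\sum_{i\ne j}|Y_i|.
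\]
We integrate in time, take $L^q(\Omega)$ norms, and use $\lambda'>\lambda_*$. This shows that $\norm{Y_j(t)}_{L^q(\Omega)}\le Ce^{-\lambda_*t}$ as well. Starting from \eqref{eq:L2}, we reach $q=\infty$ in finitely many steps.

\medskip
\noindent\textbf{Step 3: optimality.} If $\lambda_*=|\omega|^2$, let $\Psi$ be a constant multiple of $\omega$. Otherwise let $\Psi$ be the product of a Neumann eigenfunction for $\mu_1$ and an eigenvector of $\mathsf A$ for $\lambda_*$. Normalise so that $\norm\Psi_{L^2(\Omega)}=1$. In both cases
\[
-d_i\Delta\Psi_i+\omega_i\,(\omega\cdot\Psi)=\lambda_*\Psi_i .
\]
For small $\eps>0$, the data given by $Y(0)=\eps\Psi$ are positive and uniformly bounded. They have the equilibrium $\bm u_\infty$ and the same $m_0$. Hence the constants in \eqref{eq:lin} and \eqref{eq:L2} do not depend on $\eps$, and
\[
\Big|\frac d{dt}\Big(e^{\lambda_*t}\int_\Omega Y\cdot\Psi\,dx\Big)\Big|\le Ce^{\lambda_*t}\norm{Y(t)}_{L^2(\Omega)}^2\le C\eps^2e^{-\lambda_*t}.
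\]
It follows that $\norm{Y(t)}_{L^2(\Omega)}\ge(\eps-C\eps^2)e^{-\lambda_*t}$ for all $t\ge0$. For small $\eps$ this excludes every rate larger than $\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
System \eqref{eq:four} satisfies (A), with $J_0=\{4\}$ and
\[
\omega=\big(-\sqrt{u_{2,\infty}},\,-\sqrt{u_{1,\infty}},\,\sqrt{u_{4,\infty}},\,\sqrt{u_{3,\infty}}\big).
\]
Since $\lambda_{\min}(\mathsf A)\le\omega_4^2<|\omega|^2$, we have $\lambda_*=\lambda_{\min}(\mathsf A)$. For $0<\lambda<\mu_1\min\{d_1,d_2,d_3\}$, and with $d_4=0$,
\[
\det(\mathsf A-\lambda)=\Big(1+\sum_{i=1}^4\frac{\omega_i^2}{\mu_1d_i-\lambda}\Big)\prod_{i=1}^4(\mu_1d_i-\lambda).
\]
So the eigenvalues in this interval are the roots of \eqref{eq:secular}. On this interval the left hand side of \eqref{eq:secular} decreases from $+\infty$, and the right hand side increases to $+\infty$. There is thus exactly one root. As $\mathsf A$ is positive definite, this root is its smallest eigenvalue.
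\end{proof}

\section{Final remarks}\label{sec:remarks}
Theorems \ref{thm:four} and \ref{thm:counter} settle the first and third questions of \cite{EMT20}. Theorem \ref{thm:main} answers the second for the reactions satisfying (A) or (B). The following problems are not resolved here.
\begin{itemize}
\item \textit{Are solutions global when $a=b>2$?} In this case $\sum_i\nu_i=0$, so changing the level of the entropy gives no information on $R$, even if all species diffuse.
\item \textit{Can one close the gap between {\normalfont(B)} and {\normalfont(C)}?} The missing case is $2<a<b$ with $|J_+|\ge2$ and $J_0\ne\emptyset$. The proof of Lemma \ref{lem:level} would need the $L^q$ norms of the immobile species, which \eqref{eq:transfer} does not provide.
\item \textit{What if an immobile species lies on the side of lower order?} Apart from the cases contained in (A), we do not treat this. An example is $\sum_{i<n}\alpha_i\mathcal U_i\leftrightarrows\mathcal U_n$ with $d_n=0$, which is studied in low dimensions in \cite{DF15,Das24,DH24b}.
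\end{itemize}

\end{document}
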